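\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\II}{{\rm II}}
\newcommand{\Id}{{\mathcal I}_3}
\newcommand{\SO}{{\rm SO}(3)}
\newcommand{\Hiso}{H^2_{\rm iso}}
\newcommand{\Qsc}{Q^{\rm sc}_{\rm hom}}
\newcommand{\Esc}{E^{\rm sc}_{\rm hom}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short derivation of the bending energy\\ of very thin periodic plates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cherdantsev and Cherednichenko identified the $\Gamma$-limit, in the bending regime, for nonlinearly elastic plates whose thickness $h$ is much smaller than the square of the period $\e$ of the material. We give a short proof of their theorem. The lower bound comes from Aleksandrov's contact-set argument, applied to a mollified mid-surface. The recovery sequence comes from one linear ordinary differential equation for each direction of bending.
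\end{abstract}

\section{Introduction}

The derivation of Kirchhoff's plate theory from three-dimensional nonlinear elasticity is due to Friesecke, James and M\"uller \cite{FJM2002}. For a homogeneous plate with mid-surface $\omega$ and thickness $h\to0$, they showed that deformations with energy of order $h^3$ converge to isometric immersions $u:\omega\to\R^3$. The limit energy is $\frac1{12}\int_\omega Q_2(\II)$, where $\II$ is the second fundamental form of $u$ and $Q_2$ is a quadratic form determined by the material.

If the material is $\e$-periodic along the plate, the limit depends on how $h$ compares with $\e$. Hornung, Neukamm and Vel\v{c}i\'c \cite{HNV} treated $h\sim\e$ and $h\gg\e$, and Vel\v{c}i\'c \cite{Velcic} treated $\e^2\ll h\ll\e$. Neukamm and Olbermann \cite{NO} homogenised the two-dimensional Kirchhoff functional, which amounts to letting $h\to0$ first. The ``supercritical'' regime $h\ll\e^2$ is the subject of the main theorem of Cherdantsev and Cherednichenko \cite{CC}. It states that the $\Gamma$-limit is
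\begin{equation}\label{Esc}
\Esc(u)=\frac1{12}\int_\omega\Qsc(\II)\,dx,
\end{equation}
where, with $Y=[0,1)^2$,
\begin{equation}\label{Qsc}
\Qsc(A)=\min\Bigl\{\int_YQ_2(y,A+\nabla^2\psi)\,dy:\ \psi\in H^2_{\rm per}(Y),\ \det(A+\nabla^2\psi)=0\Bigr\}.
\end{equation}

The proof in \cite{CC} is the only one we know. Its lower bound uses a two-scale compactness theorem for second gradients and a separate analysis of the constraint on the two-scale limit. Its upper bound decomposes $u$ into ``bodies'' and ``arms'', straightens the rulings near rational directions, which may occupy a Cantor-like set, and reassembles the surface from Darboux frames.

We prove the same theorem (Theorem \ref{main} below) without any of these steps. We first mollify the mid-surface at a scale between $\sqrt h$ and $\e$, chosen so that the Hessian determinant of each component tends to zero strongly in $L^1$ (Section \ref{smoothing}). A contact-set argument for scalar functions then gives the lower bound, and also solves the cell problem (\ref{Qsc}) (Sections \ref{contact} and \ref{limit}). For the upper bound we multiply the frame of $u$ by a rotation that depends on one variable (Section \ref{rulings}). This works for every $H^2$ isometric immersion as it stands. Beyond textbook analysis we use two results, both also used in \cite{CC}: geometric rigidity (Theorem \ref{rigidity}) and developability (Theorem \ref{developable}).

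There is a second reason to avoid two-scale limits. In \cite{CC} the constraint in (\ref{Qsc}) is derived from the div-curl lemma in the fast variable, with the slow variable regarded as a parameter. This inference is not valid in general, because of oscillations on scales between $\e$ and $1$; see Appendix \ref{example}. The contact-set argument handles all these scales at once.

Several ideas are borrowed. Mollifying the mid-surface, and exploiting $h\ll\e^2$ through the divergence form of the Gauss equation, come from \cite{CC}. We choose the scale using the $L^2$ case of Dorronsoro's estimate \cite{Dorronsoro}. Lemma \ref{ABP} uses Aleksandrov's argument \cite[Section 9.1]{GT}. It was suggested by \v{S}ver\'ak's theorem \cite{Sverak} that $\one_{\{A>0\}}\det A$ is quasiconvex on symmetric matrices, and we localise it by the blow-up method of \cite{FM}. The one-dimensional cell formula, and the use of an oscillating principal curvature in recovery sequences, appear in both \cite{NO} and \cite{CC}. The truncation of the strain and the form of the three-dimensional ansatz follow \cite{FJM2002}. The estimates for the mollified frame in Section \ref{limit} are those of Schoen and Uhlenbeck \cite{SU} and of Constantin, E and Titi \cite{CET}.

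We write $x$ for a point of the plane, $\nabla=(\partial_1,\partial_2)$, and $B_r(x)$ for a disc, with $B_r=B_r(0)$. We fix a radial function $\varphi\in C_0^\infty(B_1)$ with $\varphi\ge0$ and $\int\varphi=1$, and set $\varphi_\delta=\delta^{-2}\varphi(\cdot/\delta)$. The identity in $\R^{3\times3}$ is $\Id$, and $2\times2$ matrices are regarded as $3\times3$ matrices by adding zeros. Constants $c,C>0$ may change from line to line and never depend on $h$.

\section{Setting of the problem}

Let $\omega\subset\R^2$ be a bounded convex domain, $I=(-\frac12,\frac12)$ and $\Omega=\omega\times I$. Let $\e=\e(h)\to0$ as $h\to0$. After rescaling the thickness, the energy of $u\in H^1(\Omega;\R^3)$ is
\[
E_h(u)=\int_\Omega W(x/\e,\nabla_hu)\,dx\,dx_3,\qquad \nabla_h=(\nabla\,|\,h^{-1}\partial_3).
\]
The density $W$ is measurable and $Y$-periodic in its first argument, and satisfies the assumptions of \cite{CC}:

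\smallskip
A) $W(y,RF)=W(y,F)$ for all $R\in\SO$.

B) $W(y,\Id)=0$.

C) $W(y,F)\ge c\,\dist^2(F,\SO)$.

D) $W(y,\Id+G)=Q_3(y,G)+o(|G|^2)$ as $G\to0$, uniformly in $y$, where $Q_3(y,\cdot)$ is a quadratic form with coefficients in $L^\infty(Y)$.

\smallskip\noindent
(Boundedness of the coefficients is used tacitly in \cite{CC} and is explicit in \cite{HNV,NO}.) As usual, it follows that $Q_3(y,G)$ depends only on $\sym G$ and is comparable to $|\sym G|^2$. The same is then true of
\begin{equation}\label{Q2}
Q_2(y,A)=\min_{a\in\R^3}Q_3(y,A+a\otimes e_3),\qquad A\in\R^{2\times2}.
\end{equation}
Moreover, $Q_3(y,G)\ge Q_2(y,A)$ if $A$ is the upper left $2\times2$ block of $G$. A sequence $u_h$ has \emph{finite bending energy} if $\int_\Omega\dist^2(\nabla_hu_h,\SO)\le Ch^2$. By C), this holds whenever $E_h(u_h)\le Ch^2$.

The set $\Hiso(\omega)$ consists of the maps $u\in H^2(\omega;\R^3)$ for which $\partial_1u,\partial_2u$ are orthonormal. The normal, the frame and the second fundamental form of such a map are
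\[
n=\partial_1u\wedge\partial_2u,\qquad R=(\nabla u\,|\,n)\in\SO,\qquad \II=(\nabla u)^\top\nabla n.
\]
One has $\partial_{jk}u=-\II_{jk}\,n$, $\nabla n=\nabla u\,\II$ and $\det\II=0$ a.e. In particular, the entries of $R^\top\partial_jR$ are zero or, up to sign, entries of $\II$.

We shall often use the averaging property $\int_D a(x)f(x/\e)\,dx\to\int_Da\int_Yf$. It holds for bounded $D$ and periodic $f$, if $a$ and $f$ are integrable and one of them is bounded.

\section{Smoothing and second gradients}\label{smoothing}

We start by recalling a consequence of geometric rigidity.

\begin{theorem}[{\cite[Theorem 6]{FJM2006}}]\label{rigidity}
If $u_h$ has finite bending energy, there are maps $R_h:\omega\to\SO$ and $\widetilde R_h\in H^1(\omega;\R^{3\times3})$ such that
\[
\|\nabla_hu_h-R_h\|_{L^2(\Omega)}+\|R_h-\widetilde R_h\|_{L^2(\omega)}\le Ch,\qquad \|\nabla\widetilde R_h\|_{L^2(\omega)}\le C.
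\]
\end{theorem}

Define the mid-surface and the director of $u_h$ by
\[
\bar u_h=\int_Iu_h\,dx_3,\qquad b_h=\frac{12}h\int_Ix_3u_h\,dx_3=\int_I6\bigl(\tfrac14-x_3^2\bigr)\,h^{-1}\partial_3u_h\,dx_3 .
\]
The weight in the last integral has mean one. Hence $F_h=(\nabla\bar u_h\,|\,b_h)$ satisfies
\begin{equation}\label{FR}
\|F_h-R_h\|_{L^2(\omega)}+\|F_h-\widetilde R_h\|_{L^2(\omega)}\le Ch.
\end{equation}
The next theorem is the only place where we need $h\ll\e^2$ rather than $h\ll\e$.

\begin{theorem}\label{smooth}
Let $h\ll\e^2$, let $u_h$ have finite bending energy, and let $\omega'\Subset\omega$ be open. There are radii $\delta=\delta(h)$, with $\sqrt h\ll\delta\ll\e$, such that $U_h=\varphi_\delta*\bar u_h$ and $N_h=\varphi_\delta*b_h$ have the following properties. The matrix $\Phi_h=(\nabla U_h\,|\,N_h)$ is bounded in $L^\infty(\omega')$ and in $H^1(\omega')$, and for each component $i=1,2,3$,
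\begin{align}
\nabla^2U_h^i+N_h^i\,(\nabla U_h)^\top\nabla N_h&\to0\quad\text{in }L^2(\omega'),\label{normal}\\
\det\nabla^2U_h^i&\to0\quad\text{in }L^1(\omega').\label{gauss}
\end{align}
\end{theorem}

\begin{proof}
{\bf Choice of the scale.} For a function $f$, let $\beta_\delta[f](x)$ be the norm in $L^2(B_1)$ of
\[
z\mapsto f(x+\delta z)-(\varphi_\delta*f)(x)-\delta\,\nabla(\varphi_\delta*f)(x)\,z .
\]
For fixed $z\in B_1$, this expression is obtained from $f$ by the Fourier multiplier $e^{i\delta\xi\cdot z}-\widehat\varphi(\delta\xi)(1+i\delta\xi\cdot z)$. As $\varphi$ is even, the multiplier is bounded by $C\min\{\delta^2|\xi|^2,1\}$. Plancherel's theorem gives, with norms in $L^2(\R^2)$,
\[
\|\beta_\delta[f]\|\le C\|f\|,\qquad \int_0^\infty\delta^{-2}\|\beta_\delta[f]\|^2\,\frac{d\delta}\delta\le C\|\nabla f\|^2 .
\]
Extend $\widetilde R_h$ to a bounded sequence in $H^1(\R^2)$. The interval $[h^{1/3}\e^{1/3},h^{1/6}\e^{2/3}]$ has $d\delta/\delta$-measure $\frac16\log(\e^2/h)\to\infty$. It therefore contains a $\delta$ with $\|\beta_\delta[\widetilde R_h]\|=o(\delta)$, and $\sqrt h\ll\delta\ll\e$. For $x\in\omega'$ put
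\[
\alpha(x)=\|(F_h-R_h)(x+\delta\,\cdot)\|_{L^2(B_1)},\qquad \beta(x)=\beta_\delta[F_h](x).
\]
By (\ref{FR}),
\begin{equation}\label{ab}
\|\alpha\|_{L^2(\omega')}\le Ch=o(\delta^2),\qquad\|\beta\|_{L^2(\omega')}=o(\delta),\qquad \alpha\le Ch/\delta\le C.
\end{equation}
We drop the index $h$ from $U$, $N$ and $\Phi=\varphi_\delta*F_h$. The last bound in (\ref{ab}) shows that $F_h(x+\delta\,\cdot)$ is uniformly bounded in $L^2(B_1)$, so $|\Phi|+\delta|\nabla\Phi|+\beta\le C$ on $\omega'$. Also, $\nabla\Phi=\varphi_\delta*\nabla\widetilde R_h+\nabla\varphi_\delta*(F_h-\widetilde R_h)$ is bounded in $L^2(\omega')$.

\smallskip
{\bf Proof of (\ref{normal}).} Fix $x\in\omega'$. The affine map $L(z)=\Phi(x)+\delta\nabla\Phi(x)z$ is bounded on $B_1$, and it lies within $\alpha+\beta$ of a rotation field in $L^2(B_1)$. Hence $\|L^\top L-\Id\|_{L^2(B_1)}\le C(\alpha+\beta)$. All norms on quadratic polynomials are equivalent, so the constant and linear coefficients of $L^\top L-\Id$ satisfy
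\[
|\Phi^\top\Phi-\Id|+\delta\,|\nabla(\Phi^\top\Phi)|\le C(\alpha+\beta).
\]
Put $A=(\nabla U)^\top\nabla N$. The identities
\begin{align*}
2\,\partial_{jk}U\cdot\partial_lU&=\partial_j(\partial_kU\cdot\partial_lU)+\partial_k(\partial_jU\cdot\partial_lU)-\partial_l(\partial_jU\cdot\partial_kU),\\
\partial_{jk}U\cdot N&=\partial_k(\partial_jU\cdot N)-A_{jk}
\end{align*}
show that $|\Phi^\top\partial_{jk}U+A_{jk}e_3|\le C(\alpha+\beta)/\delta$. Multiply by $\Phi$, and use $|\Phi\Phi^\top-\Id|=|\Phi^\top\Phi-\Id|$ and $|\partial_{jk}U|\le C/\delta$. This gives $|\partial_{jk}U+A_{jk}N|\le C(\alpha+\beta)/\delta$, and (\ref{normal}) follows from (\ref{ab}).

\smallskip
{\bf Proof of (\ref{gauss}).} For $F\in L^2(B_1;\R^{3\times3})$ with columns $F_1,F_2,F_3$, consider the bounded quadratic form
\[
{\mathcal G}(F)=\int_{B_1}\Bigl(F_1\cdot F_2\,\partial_{12}\varphi-\tfrac12|F_1|^2\,\partial_{22}\varphi-\tfrac12|F_2|^2\,\partial_{11}\varphi\Bigr)dz .
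\]
It vanishes on rotation fields. If $(F_1|F_2)=\nabla w$ with $w$ smooth, two integrations by parts give ${\mathcal G}(F)=\int\varphi\sum_i\det\nabla^2w^i$. By density, ${\mathcal G}(F)$ is unchanged by adding a constant to $F$ whenever $(F_1|F_2)$ is a gradient. Taking $F=F_h(x+\delta\,\cdot)$, we obtain
\[
|{\mathcal G}(F-\Phi(x))|=|{\mathcal G}(F)|\le C\alpha,\qquad {\mathcal G}(L-\Phi(x))=\delta^2\sum_i\det\nabla^2U^i(x).
\]
Since $\|F-L\|_{L^2(B_1)}=\beta$ and $|L-\Phi(x)|\le\delta|\nabla\Phi(x)|$, it follows that
\[
\Bigl|\sum_i\det\nabla^2U^i\Bigr|\le C\Bigl(\frac\alpha{\delta^2}+|\nabla\Phi|\,\frac\beta\delta+\frac{\beta^2}{\delta^2}\Bigr).
\]
By (\ref{ab}), the right-hand side tends to zero in $L^1(\omega')$. By (\ref{normal}), so does $\det\nabla^2U^i-(N^i)^2\det A$ for each $i$. Summing over $i$ gives $|N|^2\det A\to0$ in $L^1(\omega')$. As $(N^i)^2\le|N|^2$, this proves (\ref{gauss}).
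\end{proof}

\section{A lower bound for Hessians with small determinant}\label{contact}

Let $T\in\R^2$ be a unit vector. Denote by $V_T$ the space of periodic functions in $L^2(Y)$ whose Fourier coefficients vanish at all $k\in\mathbb Z^2\setminus\R T$. It contains non-constant functions only if $T$ is \emph{rational}, that is, parallel to a non-zero integer vector. Put $q_T(y)=Q_2(y,T\otimes T)$ and
\begin{equation}\label{gamma}
\gamma(T)=\min\Bigl\{\int_Yq_Tm^2:\ m\in V_T,\ \int_Ym=1\Bigr\},\qquad Q_*(\kappa\,T\otimes T)=\kappa^2\gamma(T).
\end{equation}
Since $c\le q_T\le C$, there is a unique minimiser $m_T$, and
\begin{equation}\label{EL}
\int_Yq_Tm_Tf=\gamma(T)\int_Yf\qquad\text{for all }f\in V_T.
\end{equation}
Formula (\ref{gamma}) defines $Q_*$ on all symmetric matrices of zero determinant. It is a Borel function, because it equals $\int_YQ_2(y,\cdot)\,dy$ outside countably many lines.

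The following lemma contains the main idea. If $v$ is uniformly close to $\frac\kappa2x_1^2$ and $\det\nabla^2v$ is small, then the full curvature $\kappa$ is already carried by a set on which $v$ bends almost only in the direction $e_1$. This remains true if the curvature is counted with a weight $\partial_{22}X$, which may oscillate arbitrarily fast.

\begin{lemma}\label{ABP}
Let $D=B_r$, $0<\kappa\le\Lambda$ and $0<s<\min\{\frac\kappa2,\frac14\}$. Suppose that $v,X\in C^2(\overline D)$ satisfy
\begin{gather*}
|v-\tfrac\kappa2x_1^2|+|X-\tfrac12x_2^2|\le s^5r^2,\qquad|\nabla^2X|\le\Lambda\qquad\text{in }D,\\
\fint_D|\nabla^2v|\le\Lambda,\qquad\fint_D|\det\nabla^2v|\le s^3 .
\end{gather*}
Then there is a measurable set $K\subset D$ such that, with $C$ depending only on $\Lambda$,
\[
\frac1{|D|}\int_K\partial_{22}X\,\partial_{11}v\ge\kappa-C\sqrt s,\qquad\frac1{|D|}\int_K|\nabla\partial_2v|\le C\sqrt s .
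\]
\end{lemma}

\begin{proof}
Set
\[
g=v-\tfrac s2x_1^2+s^2X,\qquad g_0=\tfrac{\kappa-s}2x_1^2+\tfrac{s^2}2x_2^2,\qquad H=\nabla^2g .
\]
Let $K\subset D$ be the set where $H$ is positive semidefinite, and write $\langle f\rangle=|D|^{-1}\int_Kf$.

Take $x_*\in B_{(1-s)r}$ and $p=\nabla g_0(x_*)$. On $\partial D$, the function $g_0-p\cdot x$ exceeds its value at $x_*$ by at least $s^4r^2/2>2s^5r^2$. Since $|g-g_0|\le s^5r^2$, the function $g-p\cdot x$ attains its minimum over $\overline D$ at an interior point. This point lies in $K$, and $\nabla g=p$ there. Thus $\nabla g(K)\supset\nabla g_0(B_{(1-s)r})$, and the area formula yields
\begin{equation}\label{area}
s^{-2}\langle\det H\rangle\ge(\kappa-s)(1-s)^2\ge\kappa-Cs .
\end{equation}
Next, $\nabla^2v=H+s\,e_1\otimes e_1-s^2\nabla^2X$, so that
\[
\det\nabla^2v=\det H+sH_{22}-s^2\cof\nabla^2X:H+O(s^3).
\]
Integrating over $K$ and dividing by $s^2$, we obtain
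\begin{equation}\label{expand}
s^{-2}\langle\det H\rangle+s^{-1}\langle H_{22}\rangle\le\langle\cof\nabla^2X:H\rangle+Cs .
\end{equation}
Both terms on the left are non-negative, and the right-hand side is at most $C$. Hence $\langle H_{22}\rangle\le Cs$. Since $H_{12}^2\le H_{11}H_{22}$ on $K$, the Cauchy--Schwarz inequality gives $\langle|H_{12}|\rangle\le C\sqrt s$. Now (\ref{area}) and (\ref{expand}) imply $\langle\partial_{22}X\,H_{11}\rangle\ge\kappa-C\sqrt s$. Both claims follow, because $|H-\nabla^2v|\le Cs$.
\end{proof}

We now choose the weight $\partial_{22}X$ to be, approximately, the bending moment of the optimal profile $m_T$.

\begin{theorem}\label{lsc}
Let $\omega'\subset\R^2$ be bounded and open, and let $\delta\ll\e$. Suppose that smooth scalar functions $v_h$ converge weakly in $H^2(\omega')$ to a function $v$ with $\det\nabla^2v=0$, that $M_h$ is bounded in $L^2(\omega';\R^{2\times2})$, and that
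\[
\det\nabla^2v_h\to0,\qquad\varphi_\delta*M_h-\nabla^2v_h\to0\qquad\text{in }L^1_{\rm loc}(\omega').
\]
Then
\[
\liminf_{h\to0}\int_{\omega'}Q_2(x/\e,M_h)\,dx\ge\int_{\omega'}Q_*(\nabla^2v)\,dx .
\]
\end{theorem}

\begin{proof}
Pass to a subsequence that realises the lower limit and along which $Q_2(x/\e,M_h)\,dx$ and $(|M_h|^2+|\nabla^2v_h|^2)\,dx$ converge weakly-$*$ to measures $\mu$ and $\nu$. Almost every $x_0\in\omega'$ is an $L^2$-Lebesgue point of $\nabla^2v$ at which $\mu$ and $\nu$ have finite densities and $\nabla^2v(x_0)=\kappa\,T\otimes T$ for some $\kappa$ and $T$. It suffices to show that the density of $\mu$ at such a point is at least $\kappa^2\gamma$, where $\gamma=\gamma(T)$. The case $\kappa=0$ is trivial, so after a change of sign we may assume $\kappa>0$.

Let the symmetric matrix $\Sigma_*(y)$ be half the derivative of $Q_2(y,\cdot)$ at $m_T(y)\,T\otimes T$. Expanding $Q_2(y,M-\theta\kappa m_TT\otimes T)\ge0$ gives
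\begin{equation}\label{dual}
Q_2(y,M)\ge2\kappa\,\theta\,\Sigma_*(y):M-\kappa^2q_T(y)m_T(y)^2,\qquad 0\le\theta\le1 .
\end{equation}
By (\ref{EL}), the function $\Sigma_*T\cdot T=q_Tm_T$ has mean $\gamma$, and its Fourier coefficients vanish at all non-zero $k\in\R T$. Given $\eta>0$, let $\Sigma$ be a partial Fourier sum of $\Sigma_*$ with $\|\Sigma-\Sigma_*\|_{L^2(Y)}\le\eta$. Every non-zero frequency $k$ in $\Sigma T\cdot T$ has $k\cdot T^\perp\ne0$, so there is a trigonometric polynomial $\chi$ with
\[
\Sigma T\cdot T=\gamma\,\bigl(1+(T^\perp\cdot\nabla)^2\chi\bigr).
\]
Use coordinates $(\xi_1,\xi_2)$ with origin $x_0$ and axes $T,T^\perp$, and put $X_h=\frac12\xi_2^2+\e^2\chi(x/\e)$. Then $\nabla^2X_h$ is uniformly bounded, $X_h\to\frac12\xi_2^2$ uniformly, and $\gamma\,\partial_{22}X_h=\Sigma_{11}(x/\e)$ in these coordinates.

Fix a small $s>0$ and let $D=B_r(x_0)$. By the Poincar\'e and Sobolev inequalities, there is an affine function $\ell$ such that
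\[
\sup_D|v-\ell-\tfrac\kappa2\xi_1^2|\le Cr^2\Bigl(\fint_D|\nabla^2v-\nabla^2v(x_0)|^2\Bigr)^{1/2}=o(r^2)\qquad\text{as }r\to0.
\]
Also, $v_h\to v$ uniformly on $D$, and $\nu(\overline D)\le C|D|$. So for small $r$, and then small $h$, Lemma \ref{ABP} applies to $v_h-\ell$ and $X_h$ on $B_{r-\delta}(x_0)$, with $\Lambda$ independent of $s$, $r$ and $h$. It provides sets $K_h\subset B_{r-\delta}(x_0)$ with
\[
\int_{K_h}\Sigma(x/\e):\nabla^2v_h\ge(\gamma\kappa-C_\eta\sqrt s)\,|D|-o(1)\qquad\text{as }h\to0 .
\]
The function $\theta_h=\varphi_\delta*\one_{K_h}$ takes values in $[0,1]$ and vanishes outside $D$. Since $\Sigma(x/\e)$ varies by $O(\delta/\e)$ over distances $\delta$,
\[
\int_D\theta_h\,\Sigma(x/\e):M_h=\int_{K_h}\varphi_\delta*\bigl(\Sigma(\cdot/\e):M_h\bigr)=\int_{K_h}\Sigma(x/\e):\nabla^2v_h+o(1).
\]
Replacing $\Sigma$ by $\Sigma_*$ on the left changes the integral by at most $\eta\,|D|^{1/2}\nu(\overline D)^{1/2}+o(1)$. Now integrate (\ref{dual}) over $D$ with $y=x/\e$, $M=M_h$ and $\theta=\theta_h$, and let $h\to0$. The result is
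\[
\mu(\overline D)\ge\bigl(2\kappa^2\gamma-\kappa^2\gamma-C_\eta\sqrt s-C\eta\bigr)|D| .
\]
Letting $r\to0$, then $s\to0$, then $\eta\to0$ completes the proof.
\end{proof}

\section{Bending an isometric immersion along its rulings}\label{rulings}

In this section $D\subset\R^2$ is a bounded convex domain, and a \emph{chord} is the intersection of $D$ with a line. The following facts are due to Kirchheim \cite{Kirchheim}, Pakzad \cite{Pakzad}, and M\"uller and Pakzad \cite{MP}. They are collected in this form in \cite[Section 2.1]{NO}.

\begin{theorem}\label{developable}
Let $u\in\Hiso(D)$. Then $\nabla u$ is continuous. Every $x\in D$ either has a neighbourhood on which $\nabla u$ is constant, or lies on a chord on which $\nabla u$ is constant. For almost every $x$ of the second kind, the direction of this chord lies in the kernel of $\II(x)$.
\end{theorem}

For a unit vector $T$, let $Z_T$ be the set of points at which $\II$ is a non-zero multiple of $T\otimes T$. We can change the curvature on $Z_T$ at will, however irregular this set is.

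\begin{lemma}\label{hinge}
Let $u\in\Hiso(D)$, $|T|=1$ and $f\in L^\infty(\R)$. There is $\widetilde u\in\Hiso(D)$ whose second fundamental form is $\bigl(1+\one_{Z_T}(x)f(T\cdot x)\bigr)\II(x)$.
\end{lemma}

\begin{proof}
We may assume $T=e_1$. Let $(t_-,t_+)$ be the projection of $D$ on the first axis. Let $S$ be the union of the chords $\{x_1=t\}$ on which the frame $R$ is constant. It is closed in $D$, since $R$ is continuous. Almost everywhere on $S$ we have $\partial_2R=0$, and so $\II$ is a multiple of $e_1\otimes e_1$. Conversely, almost every point of $Z_T$ lies in $S$, by Theorem \ref{developable}. Thus $\one_S\II=\one_{Z_T}\II$ a.e.

We claim that
\[
\one_S\,(\partial_1R)R^\top=A(x_1)\quad\text{a.e. in }D
\]
for some skew-symmetric $A\in L^2_{\rm loc}(t_-,t_+)$. Indeed, take any open rectangle $J_1\times J_2\subset D$ and put $\rho(t)=\fint_{J_2}R(t,x_2)\,dx_2$, so that $\rho\in H^1(J_1)$. On $D\cap\{x_1\in J_1\}$, the $H^1$ function $R(x)-\rho(x_1)$ vanishes on $S$. Its gradient therefore vanishes a.e.\ on $S$, and there $(\partial_1R)R^\top=\rho'(x_1)\rho(x_1)^\top$. The intervals $J_1$ cover $(t_-,t_+)$, which proves the claim.

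Solve the linear equation $P'=fPA$ on $(t_-,t_+)$, with $P=\Id$ at one point. Since $A$ is skew-symmetric, $P$ takes values in $\SO$. The field $\widetilde R(x)=P(x_1)R(x)$ satisfies
\[
\partial_j\widetilde R=\bigl(1+\one_Sf(x_1)\bigr)P\,\partial_jR,\qquad j=1,2 .
\]
For $j=1$ this is the equation for $P$, and for $j=2$ it holds because $\one_S\partial_2R=0$. Hence $\widetilde R\in H^1(D;\SO)$, and it inherits from $R$ the relation $\partial_1\widetilde Re_2=\partial_2\widetilde Re_1$. As $D$ is convex, $\widetilde R$ is the frame of some $\widetilde u\in\Hiso(D)$. Finally, $\widetilde R^\top\partial_j\widetilde R=(1+\one_Sf)R^\top\partial_jR$, which identifies the second fundamental form of $\widetilde u$.
\end{proof}

\section{The limit functional and $\Gamma$-convergence for $h\ll\e^2$}\label{limit}

We first solve the cell problem.

\begin{theorem}\label{cell}
For every symmetric matrix $A$ with $\det A=0$, the minimum in (\ref{Qsc}) is attained and $\Qsc(A)=Q_*(A)$.
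\end{theorem}

\begin{proof}
Write $A=\kappa\,T\otimes T$. The periodic solution of $\Delta\psi=\kappa(m_T-1)$ has all its frequencies in $\R T$, so $A+\nabla^2\psi=m_TA$. This $\psi$ is admissible and has energy $Q_*(A)$.

Conversely, let $\psi$ be admissible. Take $\delta=\e^2$ and
\[
M_h=A+(\nabla^2\psi)(x/\e),\qquad v_h=\tfrac12Ax\cdot x+\e^2(\varphi_\e*\psi)(x/\e).
\]
Then $\nabla^2v_h=\varphi_\delta*M_h$. Also $\det\nabla^2v_h\to0$ in $L^1_{\rm loc}$, because $\varphi_\e*\nabla^2\psi\to\nabla^2\psi$ in $L^2(Y)$. Theorem \ref{lsc} on the unit square gives $\int_YQ_2(y,A+\nabla^2\psi)\,dy\ge Q_*(A)$.
\end{proof}

We can now prove the main theorem of \cite{CC}.

\begin{theorem}[$\Gamma$-convergence]\label{main}
Let $\omega$ be bounded and convex, let $W$ satisfy {\rm A)--D)}, and suppose that $\e\to0$ and $h/\e^2\to0$. For every $u\in\Hiso(\omega)$ the following statements hold, with $\Esc$ given by (\ref{Esc}) and (\ref{Qsc}).
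\begin{enumerate}
\item {\bf Lower bound.} If $u_h\in H^1(\Omega;\R^3)$ has finite bending energy and $\nabla u_h\to\nabla u$ in $L^2(\Omega)$, strongly or weakly, then
\[
\liminf_{h\to0}h^{-2}E_h(u_h)\ge\Esc(u).
\]
\item {\bf Recovery sequence.} There are $u_h\in H^1(\Omega;\R^3)$ such that $\nabla u_h\to\nabla u$ strongly in $L^2(\Omega)$ and
\[
\lim_{h\to0}h^{-2}E_h(u_h)=\Esc(u).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Lower bound.} Add constants so that $\int_\Omega u_h=\int_\omega u$. Fix an open set $\omega'\Subset\omega$ and use the notation of Section \ref{smoothing}. By (\ref{FR}) and Rellich's theorem, $F_h$ is precompact in $L^2(\omega)$. Every limit point is a rotation field whose first two columns are $\nabla u$. Hence $F_h$ and $R_h$ converge in $L^2(\omega)$ to the frame $R$ of $u$. Consequently, $\Phi_h\to R$ in $L^2(\omega')$ and $U_h\rightharpoonup u$ in $H^2(\omega')$.

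The strain $G_h=h^{-1}(R_h^\top\nabla_hu_h-\Id)$ is bounded in $L^2(\Omega)$. Its truncation $G_h'=\one_{\{|G_h|\le h^{-1/2}\}}G_h$ therefore satisfies $G_h-G_h'\to0$ in $L^1(\Omega)$. Let $M_h$ be the upper left $2\times2$ block of $12\int_Ix_3G_h'\,dx_3$. By A), D), the inequality $W\ge0$, and the Cauchy--Schwarz inequality in $x_3$,
\begin{equation}\label{linearise}
h^{-2}E_h(u_h)\ge\int_\Omega Q_3(x/\e,G_h')-o(1)\ge\frac1{12}\int_\omega Q_2(x/\e,M_h)-o(1).
\end{equation}
The first two columns of $12\int_Ix_3G_h\,dx_3$ are $R_h^\top\nabla b_h$. So $\nabla b_h$ is bounded in $L^2(\omega)$, and $M_h-(\nabla u)^\top\nabla b_h\to0$ in $L^1(\omega)$. Since translations of the fixed function $n^i\nabla u$ are continuous in $L^2$, it follows that
\[
\varphi_\delta*(n^iM_h)-n^i(\nabla u)^\top\nabla N_h\to0\quad\text{in }L^1(\omega').
\]
We have $N_h^i\nabla U_h\to n^i\nabla u$ in $L^2(\omega')$, so (\ref{normal}) turns this into
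\[
\varphi_\delta*(-n^iM_h)-\nabla^2U_h^i\to0\quad\text{in }L^1(\omega').
\]
By (\ref{gauss}), Theorem \ref{lsc} applies to the functions $U_h^i$ and the matrices $-n^iM_h$. As $\nabla^2u^i=-n^i\,\II$, it gives
\[
\liminf_{h\to0}\int_{\omega'}(n^i)^2\,Q_2(x/\e,M_h)\ge\int_{\omega'}(n^i)^2\,Q_*(\II).
\]
Sum over $i=1,2,3$ and let $\omega'$ exhaust $\omega$. Together with (\ref{linearise}) and Theorem \ref{cell}, this proves the lower bound.

\medskip
{\bf Recovery sequence.} By the lower bound and a diagonal argument, it suffices to find, for each $\eta>0$, deformations $u_h$ with $\nabla u_h\to\nabla u$ in $L^2(\Omega)$ and $\limsup h^{-2}E_h(u_h)\le\Esc(u)+\eta$.

We may also assume that $u\in\Hiso(D)$ for a bounded convex domain $D\Supset\omega$. Indeed, fix $x_0\in\omega$. For $\lambda>1$, the isometric immersion $\lambda u\bigl(x_0+(x-x_0)/\lambda\bigr)$ is defined on such a domain. Its energy on $\omega$ is at most $\Esc(u)$, by a change of variables, and its gradient tends to $\nabla u$ in $L^2(\omega)$ as $\lambda\to1$. A further diagonal argument then covers the general case.

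\smallskip
\emph{The correctors.} List the rational directions, up to sign, as $T_1,T_2,\dots$. The sets $Z_j=Z_{T_j}$ are disjoint, and outside their union $Q_*(\II)=\int_YQ_2(y,\II)\,dy$. Approximate $m_{T_j}-1$ in $L^2(Y)$ by a partial Fourier sum, which has mean zero and is of the form $f_j(T_j\cdot y)$. Put
\[
m(x,y)=1+\sum_{j=1}^J\one_{Z_j}(x)\,f_j(T_j\cdot y).
\]
If $J$ is large and the approximations are good enough, then $\int_\omega\int_YQ_2(y,m\II)\le\int_\omega Q_*(\II)+\eta$. The minimiser in (\ref{Q2}) for $A=m\II$ belongs to $L^2(\omega\times Y;\R^3)$. Hence we can choose $d(x,y)\in\R^3$, a finite sum of products of functions in $C_0^\infty(\omega)$ and trigonometric polynomials in $y$, such that
\begin{equation}\label{corrector}
\frac1{12}\int_\omega\int_YQ_3\bigl(y,m\II+(R^\top d)\otimes e_3\bigr)\,dy\,dx\le\Esc(u)+\eta .
\end{equation}
Write $m_\e(x)=m(x,x/\e)$ and $d_\e(x)=d(x,x/\e)$.

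\smallskip
\emph{The mid-surface.} Apply Lemma \ref{hinge} successively for $j=1,\dots,J$, with $T=T_j$ and $f=f_j(\cdot/\e)$. The $j$th step does not alter the sets $Z_k$ with $k\ne j$. We obtain $w_\e\in\Hiso(D)$ with second fundamental form $m_\e\II$. Let $R_\e=(\nabla w_\e\,|\,n_\e)$ be its frame, and put $P_\e=R_\e R^\top$. Then
\[
\partial_kR_\e=m_\e P_\e\,\partial_kR,\qquad\partial_kP_\e=(m_\e-1)P_\e(\partial_kR)R^\top,\qquad k=1,2 .
\]
Thus $P_\e$ is bounded in $H^1(D)$, and so precompact in $L^2(D)$. Since $m_\e-1\to0$ weakly-$*$ in $L^\infty$, every limit point of $P_\e$ is a constant rotation. After rotating $w_\e$, we may therefore assume that $P_\e\to\Id$ in $L^2(D)$.

\smallskip
\emph{The deformation.} On $\Omega$ define
\[
u_h=\varphi_h*(w_\e+hx_3n_\e)+\tfrac12h^2x_3^2\,d_\e .
\]
With $S_h=\varphi_h*R_\e$ we have
\[
\nabla_hu_h=S_h+hx_3\,(\varphi_h*\nabla n_\e\,|\,d_\e)+O(h^2/\e).
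\]
Let $\rho_h(x)=\|\II\|_{L^2(B_h(x))}$. Then $\rho_h\to0$ uniformly on $\omega$ and $\|\rho_h\|_{L^2(\omega)}\le Ch$, so that $\|\rho_h^2\|_{L^2(\omega)}=o(h)$. Since $|\nabla R_\e|\le C|\II|$, the Cauchy--Schwarz and Poincar\'e inequalities give
\[
h\,|\varphi_h*\nabla n_\e|\le C\rho_h,\qquad\int\varphi_h(x-z)\,|R_\e(z)-S_h(x)|^2\,dz\le C\rho_h(x)^2 .
\]
The second estimate shows that $\det S_h>0$ for small $h$. It also bounds
\[
\Id-S_h(x)^\top S_h(x)=\int\varphi_h(x-z)\,\bigl(R_\e(z)-S_h(x)\bigr)^\top\bigl(R_\e(z)-S_h(x)\bigr)\,dz .
\]
Hence the rotation $O_h$ in the polar decomposition of $S_h$ satisfies $|S_h-O_h|\le C\rho_h^2$. Therefore $O_h^\top\nabla_hu_h=\Id+hG_h$, where $hG_h\to0$ uniformly and
\[
G_h-x_3\,O_h^\top(\varphi_h*\nabla n_\e\,|\,d_\e)\to0\quad\text{in }L^2(\Omega).
\]
Moreover, $S_h$, $O_h$ and $\nabla_hu_h$ converge to $R$ in $L^2$.

By dominated convergence, $\nabla n_\e-m_\e\nabla n=m_\e(P_\e-\Id)\nabla n\to0$ in $L^2(D)$. The field $m_\e\nabla n$ is a finite sum of terms $a(x)f(x/\e)$, with $a\in L^2(D)$ and $f$ smooth and periodic. As $h\ll\e$, convolution with $\varphi_h$ changes such a term by $o(1)$ in $L^2(\omega)$. Thus $\varphi_h*\nabla n_\e-m_\e\nabla n\to0$ in $L^2(\omega)$, and one more use of dominated convergence gives
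\[
G_h-x_3\bigl(m_\e\II+(R^\top d_\e)\otimes e_3\bigr)\to0\quad\text{in }L^2(\Omega).
\]
By A) and D),
\[
h^{-2}E_h(u_h)=\frac1{12}\int_\omega Q_3\bigl(x/\e,m_\e\II+(R^\top d_\e)\otimes e_3\bigr)\,dx+o(1).
\]
The integrand is a finite sum of terms $a(x)f(x/\e)$, with $a\in L^1(\omega)$ and $f$ bounded and periodic. By the averaging property, $h^{-2}E_h(u_h)$ converges to the left-hand side of (\ref{corrector}), as required.
\end{proof}

\appendix
\section{Appendix: Determinants and two-scale limits}\label{example}

The following example is not used above. It explains why Theorem \ref{lsc} is stated for energies and not for two-scale limits. Let $a,b$ be smooth $1$-periodic functions of mean one with disjoint supports, let $\psi(t)=\sin2\pi t$, and put
\[
v_\e(x)=\e^2\,a(x_1/\sqrt\e)\,\psi(x_1/\e)+\e^2\,b(x_1/\sqrt\e)\,\psi(x_2/\e).
\]
Then
\[
\nabla^2v_\e={\rm diag}\bigl(a(x_1/\sqrt\e)\,\psi''(x_1/\e),\ b(x_1/\sqrt\e)\,\psi''(x_2/\e)\bigr)+O(\sqrt\e).
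\]
Since $ab=0$, we have $\det\nabla^2v_\e\to0$ uniformly. However, the weak two-scale limit of $\nabla^2v_\e$ is ${\rm diag}(\psi''(y_1),\psi''(y_2))$, whose determinant is non-zero almost everywhere. So the Hessian determinant does not commute with weak two-scale limits. This is the property invoked, by way of the div-curl lemma, in the derivation of the microscale constraint in \cite[Section 5]{CC}. Theorem \ref{main} shows that the $\Gamma$-limit stated there is nevertheless correct.

\end{document}
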